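\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\santa}{\textsc{SantaClaus}\xspace}
\newcommand{\makespan}{\textsc{Makespan}\xspace}
\newcommand{\sep}{\textsc{SepMakespan}\xspace}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{From Makespan back to Santa Claus:\\ A Converse Reduction for Heavy and Light Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the relation between makespan minimization on unrelated machines and the Santa Claus problem. Bamas, Lindermayr, Megow, Rohwedder and Schl\"oter showed that a $(2-1/\alpha)$-approximation for the former yields an $(\alpha+\epsilon)$-approximation for the latter. They proved a converse for instances with two processing times and asked for one in general.

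We prove a converse for any number of processing times, provided that they are separated. Let $T$ be the target makespan, let $N$ be the number of jobs and machines, and let $\delta=(\alpha\log N)^{-O(1)}$. An $\alpha$-approximation for Santa Claus yields a schedule of makespan at most $(2-\delta)T$ whenever no processing time lies in $(\delta T,T/2]$. The processing times are otherwise arbitrary, and a job may be heavy on some machines and light on others. The original reduction can be made to produce only such instances. Hence the general Santa Claus problem is equivalent to separated makespan minimization, up to a polynomial in $\alpha\log N$. The converse for arbitrary medium processing times remains open.
\end{abstract}

\section{Introduction}

We compare the approximability of two central allocation problems, the \santa problem and \makespan minimization on unrelated machines.

An instance of \santa consists of players, indivisible resources, and a value $v_{ij}\ge0$ of each resource $j$ for each player $i$. The resources are to be distributed so that the smallest total value of a player is as large as possible. Chakrabarty, Chuzhoy and Khanna~\cite{CCK} gave an $n^\epsilon$-approximation in polynomial time and a polylogarithmic approximation in quasi-polynomial time. For the special case of max-min degree arborescences~\cite{BCG,BR}, Li~\cite{Li} recently obtained a constant factor in quasi-polynomial time.

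An instance of \makespan consists of machines, jobs, and a processing time, or size, $p_{ij}\ge0$ of each job $j$ on each machine $i$. The jobs are to be assigned so that the largest machine load is as small as possible. Lenstra, Shmoys and Tardos~\cite{LST} gave a $2$-approximation, which Shchepin and Vakhania~\cite{SV} sharpened to $2-1/m$ for $m$ machines.

It has been conjectured that beating the factor $2$ for \makespan and approximating \santa are equally difficult. Bamas, Lindermayr, Megow, Rohwedder and Schl\"oter~\cite{BLMRS} proved one direction: a $(2-1/\alpha)$-approximation for \makespan gives an $(\alpha+\epsilon)$-approximation for \santa. They proved the other direction for instances with two finite processing times, and they left a more general reduction from \makespan to \santa as an open question.

Azar, Panigrahi and Vardi~\cite{APV} have since shown that, under the Almost-Exponential Time Hypothesis, polynomial time allows neither a polylogarithmic approximation for \santa nor a $(2-\epsilon)$-approximation for \makespan. There are also reductions to \santa from Directed Steiner Tree~\cite{APV,DST}. For polynomial-time algorithms, the interesting form of the question is therefore quantitative. Does an $\alpha$-approximation for \santa, where $\alpha$ grows with the instance, give a $(2-1/\mathrm{poly}(\alpha))$-approximation for \makespan?

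We answer this question for instances with heavy and light processing times. Given a target $T$, call a machine \emph{$\delta$-separated} if it has no processing time in $(\delta T,T/2]$, or if all its processing times that are at most $T/2$ are equal. In the problem $\delta$-\sep we are given a target $T\ge\opt$ and a \makespan instance in which every machine is $\delta$-separated. We must find a schedule of makespan at most $(2-\delta)T$. The number of distinct processing times is not restricted, and the size of a job on one machine says nothing about its size on another. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all integers $\alpha\ge1$ and $N\ge2$, with $\delta=(C\alpha\lceil\log N\rceil)^{-40}$. Given an oracle that $\alpha$-approximates \santa on instances with $O(N^6)$ players and resources, $\delta$-\sep with $N$ jobs and machines can be solved in expected polynomial time.
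\end{theorem}

A small change to the reduction in~\cite{BLMRS} shows that their main theorem needs its hypothesis only for separated instances.

\begin{theorem}\label{thm:forward}
For $0<\delta\le1/2$ and every constant $\epsilon>0$, a polynomial-time algorithm for $\delta$-\sep yields a polynomial-time $(1+\epsilon)/\delta$-approximation for \santa.
\end{theorem}

Together, the two theorems turn the implication of~\cite{BLMRS} into an equivalence for the \emph{general} \santa problem. For $\alpha\ge\log N$, and thus for every polynomial-time ratio not excluded by~\cite{APV}, the parameters $\alpha$ and $1/\delta$ are polynomially related. In particular, we obtain the following.

\begin{corollary}
\santa has a randomized polynomial-time subpolynomial approximation if and only if $\delta$-\sep is solvable in randomized polynomial time for some $\delta=N^{-o(1)}$. The same holds with polylogarithmic bounds on the ratio and on $1/\delta$.
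\end{corollary}

Theorem~\ref{thm:main} falls short of a full converse in two respects. It does not cover arbitrary medium sizes, and it loses a polynomial in $\alpha\log N$, whereas the two-value converse of~\cite{BLMRS} loses nothing. We have not optimized the exponent.

\subsection{Algorithmic techniques}

A nearly full machine can take a heavy job only if it gives up some light load. The displaced jobs may be heavy elsewhere, so the displacement continues along a tree. Such trees are familiar from \santa~\cite{CCK,BCG}. With a single light size, a light job that arrives at a machine simply replaces another one, and the whole process is a matching problem. With unrelated light sizes this fails, and three difficulties arise.

First, we do not know which mixture of light jobs a machine should hold. We read it off a fractional assignment, which we update by round-or-cut. A clustering in the style of Bansal and Sviridenko~\cite{BS} turns the fractional assignment into a partial schedule and a family of blocks of machines. One machine in each block has to make room for a heavy job.

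Second, \santa can express the capacity of a machine only up to the factor $\alpha$. We therefore move only a small fraction of each job along the trees. The resulting inflow is harmless for a machine without a heavy job.

Third, the inflow is not harmless for a machine that is itself making room. Such machines might just pass load to one another, and scaling does not help with this. Our main idea is to \emph{undo} part of the displacement. This gives a second fractional assignment in which every machine has slack proportional to its expected inflow. After averaging the two assignments, every machine either has enough slack or receives inflow only rarely. We then remove the remaining conflicts with the Lov\'asz Local Lemma.

The local lemma is used for a similar purpose in restricted assignment by Chakrabarty, Khanna and Li~\cite{CKL}. Charging each conflict to the side that loses less follows Li~\cite{Li}. The passage from an approximation oracle to a distribution follows Carr and Vempala~\cite{CV}.

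\subsection{Definitions and notation}\label{sec:notation}

Logarithms have base $2$. For a vector $\lambda$ and a set $S$ we write $\lambda(S)=\sum_{i\in S}\lambda_i$. We identify a schedule, or a partial schedule, with its incidence vector. We use three standard tools.

\paragraph{Ellipsoid method~\cite[Chapter 6]{GLS}.}
Let $K$ be a polyhedron defined by rational inequalities of polynomial encoding length. The ellipsoid method queries a sequence of points. If each query is answered by a hyperplane that strictly separates the point from $K$, then the method concludes in polynomial time that $K$ is empty. If all answers are defining inequalities of $K$, then these answers alone form an infeasible system.

\paragraph{Chernoff bound.}
If $X$ is a sum of independent random variables with values in $[0,R]$, then $\E[2^{X/R}]\le e^{\E[X]/R}$. Hence, for every $\beta>0$,
\begin{equation}\label{eq:chernoff}
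\Pr[X>2\E[X]+\beta R]\le2^{-\beta}.
\end{equation}

\paragraph{Local lemma~\cite{MT,HSS}.}
Consider finitely many bad events determined by independent variables, and write $B\sim E$ if two events share a variable. Suppose that numbers $\xi_B\in[0,1)$ satisfy $\Pr[B]\le\xi_B\prod_{B'\sim B}(1-\xi_{B'})$ for every bad event $B$. Then the Moser--Tardos algorithm avoids all bad events after at most $\sum_B\xi_B/(1-\xi_B)$ resamplings in expectation. Moreover, any event $E$ holds for its output with probability at most $\Pr[E]\prod_{B\sim E}(1-\xi_B)^{-1}$.

\section{Santa Claus and makespan reductions}

In this section we prove Theorem~\ref{thm:forward} and derive Theorem~\ref{thm:main} from four lemmas.

\subsection{From Santa Claus to separated makespan}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
By binary search and scaling, it suffices to find an allocation of value $\delta/(1+\epsilon)$ when $\opt\ge1$. A \emph{configuration} $c$ is a multiset of values, and $|c|$ denotes its sum. By~\cite[Section 2.1.1]{BLMRS}, we can round the values down and compute a polynomial list of configurations for each player, in polynomial time, such that some allocation gives every player a configuration $c$ from her list with $|c|\ge1/(1+\epsilon)$. Discard all configurations of smaller sum. If a configuration $c$ contains a value $v>\delta|c|$, replace it by $\{v\}$.

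We now apply the construction of~\cite{BLMRS}. There is a machine for each resource and a machine for each configuration of each player. Each player has a job of size $1$ on her configuration machines. For each element $v$ of a configuration $c$ there is a job that has size $v/|c|$ on the machine of $c$, and size $1$ on the machine of each resource worth $v$ to the player. All other sizes are infinite. Every finite size is $1$ or at most $\delta$, so the instance is $\delta$-separated for $T=1$.

The allocation above gives a schedule of makespan $1$. Put each player's job on the machine of her configuration, send the jobs of this configuration to her resources, and leave all other jobs on their configuration machines.

Conversely, in a schedule of makespan at most $2-\delta$, each resource machine holds at most one job. If a player's job is on the machine of $c$, then jobs of total size at least $\delta$ have left this machine. Give her the resources that hold them. Their value is at least $\delta|c|\ge\delta/(1+\epsilon)$ if $c$ was not replaced. If $c=\{v\}$ is a replacement, their value is $v>\delta/(1+\epsilon)$.
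\end{proof}

\subsection{From separated makespan to Santa Claus}

Scale the instance so that $T=1$. Let $C$ be a sufficiently large integer, and set
\[
\beta=C\alpha\lceil\log N\rceil,\qquad \Lambda=\beta^6,\qquad \Delta=\beta^{10},\qquad L=\beta^{16},\qquad \eta=\beta^{-10},\qquad \delta=\beta^{-40}.
\]

\paragraph{Preprocessing.}
Forbid all pairs $(i,j)$ with $p_{ij}>1$. Consider a machine whose only size up to $1/2$ is some $u>\delta$. Let $k$ be the minimum of $\lfloor1/u\rfloor$ and the number of jobs. Replace the machine by $k$ machines. Its jobs of size $u$ get size $1$ on all of them, and its larger jobs get size $1$ on the first and are forbidden on the others. A feasible set with a larger job contains at most $k-1$ jobs of size $u$, so the optimum remains at most $1$. In a schedule of makespan below $2$, each new machine holds at most one job. The original machine then has load at most $1+(k-1)u\le2-\delta$.

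Let $n\le N^2$ be the number of jobs and machines after this step. If $\delta\le1/n$, the $(2-1/m)$-approximation of~\cite{SV} solves the problem. So assume $\delta>1/n$. Every allowed pair $(i,j)$ is now either \emph{heavy}, meaning $p_{ij}>1/2$, or \emph{light}, meaning $p_{ij}\le\delta$. Round the light sizes down to multiples of $1/n^2$. If a job has size $0$ on some machine, place it there and remove it. Undoing the rounding adds at most $1/n<\delta$ to each load, so it suffices to reach makespan $2-2\delta$.

\paragraph{Fractional assignments.}
A \emph{fractional assignment} is a nonnegative vector $x$ on the allowed pairs with $\sum_ix_{ij}=1$ for every job $j$. The \emph{heavy mass} and the \emph{light load} of machine $i$ are
\[
h_i(x)=\sum_{j:\,(i,j)\text{ heavy}}x_{ij},\qquad \ell_i(x)=\sum_{j:\,(i,j)\text{ light}}p_{ij}x_{ij}.
\]
Let $P$ be the polytope of fractional assignments with $h_i(x)\le1$ and $\ell_i(x)+h_i(x)/4\le1$ for all $i$. We call a schedule \emph{feasible} if its makespan is at most $1$. All feasible schedules lie in $P$.

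We recall the slots of Shmoys and Tardos~\cite{ST}. Let $x$ be a fractional assignment with $h_i(x)\le1$ for all $i$. Each machine has one \emph{heavy slot}, which contains its heavy mass. Its light mass is sorted by non-increasing size and cut into \emph{light slots} of mass $1$, the last one possibly smaller. Then $x$ becomes a fractional matching of all jobs into slots. Let $p_k^+$ and $p_k^-$ be the largest and smallest size in the $k$th light slot of machine $i$. Since $p_1^+\le\delta$ and $p_{k+1}^+\le p_k^-$, we have
\begin{equation}\label{eq:slots}
\sum_kp_k^+\le\ell_i(x)+\delta\qquad\text{and}\qquad\sum_k(p_k^+-p_k^-)\le\delta .
\end{equation}

Call a fractional assignment $z$ \emph{good} if each machine $i$ satisfies either $h_i(z)=0$ and $\ell_i(z)\le3/2$, or $h_i(z)\le1$ and $\ell_i(z)\le1-3\delta$.

\begin{lemma}\label{lem:good}
A good assignment yields a schedule of makespan at most $2-2\delta$ in polynomial time.
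\end{lemma}

\begin{proof}
Take an integral matching of all jobs into slots within the support of the fractional matching. By~\eqref{eq:slots}, each load is at most $3/2+\delta$ or at most $1+(1-3\delta)+\delta$.
\end{proof}

A machine $i$ is \emph{tight} for $x\in P$ if $\ell_i(x)>1-\eta$. In that case $h_i(x)<4\eta$. The next lemma, proved in Appendix~\ref{apx:blocks}, concentrates the heavy mass of the tight machines on a few of them.

\begin{lemma}\label{lem:blocks}
Given $x\in P$, we can compute in polynomial time a partial schedule $A$, called the \emph{base}, and disjoint sets of tight machines, called \emph{blocks}, with the following properties.
\begin{enumerate}[(i)]
\item The base places at most one heavy job on each machine and none on a tight machine. Also, $\ell_i(A)\le1+\delta$ for all $i$.
\item Every block $B$ satisfies $\sum_{i\in B}h_i(x)\ge1/6$.
\item For every choice of one machine per block, we can compute a fractional assignment $z\ge A/2$ such that $h_i(z)\le1/2$ for the chosen machines, $h_i(z)=h_i(A)$ for all other machines, and $\ell_i(z)\le\min\{\ell_i(x),\ell_i(A)\}+\delta$ for all $i$.
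\end{enumerate}
\end{lemma}

\paragraph{Relief structures.}
Fix $x\in P$ and its base $A$. A machine is \emph{free} if $A$ places no heavy job on it. A free machine $i$ is \emph{critical} if $\ell_i(A)>3/4$.

\begin{definition}[Relief path]
A \emph{relief path} of a critical machine $i_0$ is a sequence $i_0,j_1,i_1,\dots,j_k,i_k$ of machines and distinct jobs such that $A$ places $j_t$ on $i_{t-1}$ for all $t$, and $(i_t,j_t)$ and $(i_t,j_{t+1})$ are heavy for $1\le t<k$. It must end in one of two ways.
\begin{itemize}
\item In a \emph{heavy path}, $(i_k,j_k)$ is heavy and $i_k$ is free.
\item In a \emph{light path}, $(i_k,j_k)$ is light. If $i_k=i_0$, we require $p_{i_kj_k}\le\frac78p_{i_0j_1}$.
\end{itemize}
The \emph{weight} of the path is $p_{i_0j_1}\le\delta$. The \emph{size} of a light path is $p_{i_kj_k}$.
\end{definition}

To \emph{push} an amount $s$ along the path means to move a fraction $s$ of each job $j_t$ from $i_{t-1}$ to $i_t$. This lowers the light load of $i_0$ by $s$ times the weight. At $i_k$ it raises either the heavy mass by $s$, or the light load by $s$ times the size. No other heavy mass or light load changes.

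\begin{definition}[Relief structure]
A \emph{relief structure} consists of a set $S$ of critical machines and a set of relief paths of machines in $S$ with distinct first jobs. Its \emph{inflow} $r_i$ at a machine $i$ is the total size of its light paths that end at $i$. We require the following.
\begin{enumerate}[(R1)]
\item The paths of each machine in $S$ have total weight at least $3/\beta$.
\item At most one heavy path ends at each machine. If a heavy path ends at a critical machine, then that machine is in $S$.
\item Each job lies on at most $\beta$ paths, and $r_i\le\beta$ for all $i$.
\end{enumerate}
\end{definition}

The following two lemmas are proved in Sections~\ref{sec:oracle} and~\ref{sec:rounding}. Only the first uses the oracle.

\begin{lemma}\label{lem:cut}
Given $x\in P$ and its base, we can compute in polynomial time one of the following.
\begin{enumerate}[(a)]
\item A point $x'\in P$ and a distribution over polynomially many relief structures such that
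\[
\Pr[i\in S]\ge\frac{h_i(x)+h_i(x')}{\beta}\ \text{ for all critical }i,\qquad
\E[r_i]\le\beta^2\bigl(1-\ell_i(x')\bigr)\ \text{ for all }i.
\]
\item A hyperplane that strictly separates $x$ from all feasible schedules.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:round}
Given outcome (a), we can compute a good assignment in expected polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the ellipsoid method on the convex hull of the feasible schedules, which is a nonempty $0/1$-polytope. Answer a query $x\notin P$ with a violated constraint of $P$. For $x\in P$, apply Lemmas~\ref{lem:blocks} and~\ref{lem:cut}, and in outcome (b) answer with the hyperplane. Since the polytope is nonempty, outcome (a) occurs within polynomially many queries. We then apply Lemmas~\ref{lem:round} and~\ref{lem:good}.
\end{proof}

\section{Finding relief structures}\label{sec:oracle}

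We first extract relief paths from a feasible schedule. We then show that the oracle finds comparable paths, and finally we prove Lemma~\ref{lem:cut}.

\subsection{The paths of a feasible schedule}

Let $\sigma$ be a feasible schedule, and let $S_\sigma$ be the set of critical machines on which $\sigma$ places a heavy job. For $i_0\in S_\sigma$ and each job $j_1$ with $A(j_1)=i_0\ne\sigma(j_1)$, we form a sequence as follows. Set $i_t=\sigma(j_t)$. Stop if $(i_t,j_t)$ is light or $i_t$ is free. Otherwise continue with the heavy job $j_{t+1}$ that $A$ places on $i_t$.

Since $\sigma$ has at most one heavy job per machine, $j_{t+1}$ determines $j_t$. The first jobs are light in $A$ and thus have no predecessor. Hence no job occurs twice, either within a sequence or in different sequences. Discard a sequence if it ends with a light pair at $i_0$ and $p_{i_0j_k}>\frac34p_{i_0j_1}$. The remaining sequences are relief paths, which we call the \emph{$\sigma$-paths}. They satisfy (R2) for $S_\sigma$, and their inflow $r^\sigma$ is at most $1$ at every machine.

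\begin{lemma}\label{lem:sigma}
The $\sigma$-paths of each $i\in S_\sigma$ have total weight at least $1/12$. Moreover, there is a point $x^\sigma\in P$ with $h_i(x^\sigma)\le h_i(\sigma)$ and $r_i^\sigma\le8(1-\ell_i(x^\sigma))$ for all $i$.
\end{lemma}

\begin{proof}
For $i\in S_\sigma$ we have $\ell_i(\sigma)\le1/2$. The jobs that $A$ places on $i$ and that either stay on $i$ or start a discarded sequence therefore have total size at most $\frac43\cdot\frac12=\frac23$. Since $\ell_i(A)>3/4$, a weight of at least $1/12$ remains.

Obtain $x^\sigma$ from $\sigma$ by pushing $-1/8$ along every $\sigma$-path. The paths have disjoint jobs, so $x^\sigma$ is a fractional assignment. No heavy mass increases. If $h_i(\sigma)=0$, then no path starts at $i$, and $\ell_i(x^\sigma)\le1-r_i^\sigma/8$. If $h_i(\sigma)=1$, then
\[
\ell_i(x^\sigma)\le\frac12+\frac{\ell_i(A)}8-\frac{r_i^\sigma}8\le\frac34-\frac{r_i^\sigma}8 .
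\]
In both cases $\ell_i(x^\sigma)+h_i(x^\sigma)/4+r_i^\sigma/8\le1$.
\end{proof}

\subsection{The Santa Claus instance}

\begin{lemma}\label{lem:oracle}
Let $\lambda\ge0$ be a rational vector on the critical machines and $w\ge0$ a rational vector on all machines. Using the oracle, we can compute in polynomial time a list of relief structures such that, for every feasible schedule $\sigma$, some structure in the list satisfies
\[
\lambda(S)\ge\frac{\lambda(S_\sigma)}{4\alpha}\qquad\text{and}\qquad w\cdot r\le4\alpha^2\,w\cdot r^\sigma .
\]
\end{lemma}

An allocation does not record where a path started. We must nevertheless prevent a light path from returning to its own machine with a larger job. We do so by using $O(\log n)$ copies of the network.

\paragraph{Rules.}
A \emph{rule} specifies which light pairs may start a path and which light pairs may end it. Number the machines in binary. We use two kinds of rules.
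\begin{itemize}
\item For each bit position and each $c\in\{0,1\}$, one rule allows starts on machines with bit $c$ in this position, and ends on machines with bit $1-c$.
\item For each integer $0\le k\le\lceil\log_{8/7}n^2\rceil$, one rule allows starts of size at least $(7/8)^k$ and ends of size at most $(7/8)^{k+1}$.
\end{itemize}
Every rule allows all heavy ends. There are at most $\beta$ rules. A light path that obeys a rule and returns to its own machine has size at most $7/8$ of its weight, as required. Conversely, every $\sigma$-path obeys some rule. For a path that returns to its own machine, this follows from $3/4\le(7/8)^2$.

\paragraph{Construction.}
We define a directed graph with the following vertices. There is a \emph{port} for each job that $A$ places on a critical machine. There is a \emph{copy} $(j,\rho)$ for each job $j$ placed by $A$ and each rule $\rho$. There is an \emph{exit} for each free machine and for each light pair. The port of $j$ has an arc to $(j,\rho)$ if $\rho$ allows the start $(A(j),j)$. The copy $(j,\rho)$ has arcs to
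\begin{itemize}
\item the copy $(j',\rho)$, if $j'\ne j$ is the heavy job of $A$ on a machine $i$ such that $(i,j)$ is heavy,
\item the exit of each free machine $i$ such that $(i,j)$ is heavy, and
\item the exit of each light pair $(i,j)$ that $\rho$ allows as an end.
\end{itemize}
Every simple path from a port to an exit describes a relief path.

Let $U,W>0$ be guesses, and put $\kappa_i=1+\lfloor nw_i/W\rfloor$. The resources of the \santa instance are the vertices of the graph, $n^2$ \emph{tokens} for each machine, and $2n^3$ \emph{coins}. The players are as follows, and all values not listed are zero.
\begin{enumerate}
\item Each port and each copy has a player who values this vertex and each of its out-neighbors at $1$.
\item Each critical machine $i$ has a player who values the exit of $i$ at $1$, and the port of each job $j$ with $A(j)=i$ at $30p_{ij}$.
\item Each light pair $(i,j)$ has a player who values its exit at $1$ and each token of $i$ at $1/(n^2p_{ij})$.
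\item Each token of a machine $i$ has a player who values this token at $1$ and each coin at $1/\kappa_i$.
\item One further player, the \emph{collector}, values the exit of each critical machine $i$ at $\lambda_i/U$.
\end{enumerate}
There are $O(n^3)=O(N^6)$ players and resources. Every player except the collector has an \emph{own} resource of value $1$, namely the one listed first.

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Suppose first that $U\le\lambda(S_\sigma)/2$ and $W\ge w\cdot r^\sigma$. We show that the optimum of the \santa instance is at least $1$. Split the $\sigma$-paths of each $i\in S_\sigma$ into two parts, each of weight at least $1/24-\delta\ge1/30$, and retain one part at random. By (R2), each $i\in S_\sigma$ is the end of a retained heavy path with probability at most $1/2$. So we can fix a choice in which the other machines of $S_\sigma$ have total $\lambda$-value at least $U$. The collector takes their exits.

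The retained paths give vertex-disjoint paths in the graph. The player of each $i\in S_\sigma$ takes the ports of its retained paths. The player of each port or copy on a path takes the next vertex. If a path ends at the exit of a light pair $(i,j)$, the player of this pair takes $n^2p_{ij}$ tokens of $i$. This uses at most $n^2r_i^\sigma\le n^2$ tokens of $i$. The player of each used token takes $\kappa_i$ coins. The number of coins needed is at most
\[
\sum_in^2r_i^\sigma\kappa_i\le n^3+n^3\,\frac{w\cdot r^\sigma}{W}\le2n^3 .
\]
All remaining players keep their own resource. Thus every player receives value at least $1$.

Now consider any allocation of value at least $1/\alpha$. Let $S$ be the set of critical machines whose player does not hold her own resource. The collector shows that $\lambda(S)\ge U/\alpha$. The player of each $i\in S$ holds ports whose jobs have total size at least $1/(30\alpha)\ge3/\beta$ on $i$. Start a walk at each of these ports. As long as the current vertex is a port or a copy, its player does not hold it. She therefore holds an out-neighbor, and we move to one such vertex. Each resource has a single holder, so the walks are simple and vertex-disjoint, and they end at exits. This gives (R1), (R2), and the bound on the jobs in (R3).

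If a walk ends at the exit of a light pair $(i,j)$, then the player of this pair holds at least $n^2p_{ij}/\alpha$ tokens. Hence such players hold at least $n^2r_i/\alpha$ tokens of $i$ in total, which gives $r_i\le\alpha\le\beta$. The player of each of these tokens holds at least $\kappa_i/\alpha\ge nw_i/(\alpha W)$ coins. Counting coins gives $w\cdot r\le2\alpha^2W$.

It remains to choose the guesses. If $\lambda(S_\sigma)$ and $w\cdot r^\sigma$ are positive, there are powers of two with $\lambda(S_\sigma)/4<U\le\lambda(S_\sigma)/2$ and $w\cdot r^\sigma\le W<2w\cdot r^\sigma$. Inflows are multiples of $1/n^2$, so only polynomially many powers of two are candidates. If $\lambda(S_\sigma)=0$, we omit the collector. If $w\cdot r^\sigma=0$, we take $W$ so small that $2\alpha^2W<w_i/n^2$ for all positive $w_i$, which forces $w\cdot r=0$. We call the oracle for all these guesses, and we list the resulting structure whenever the allocation has value at least $1/\alpha$.
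\end{proof}

\subsection{A distribution or a cut}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Consider the following system in the variables $\lambda\ge0$, $w\ge0$ and $t$, where $\lambda$ is indexed by the critical machines:
\begin{align}
\sum_i\lambda_i\bigl(h_i(x)+h_i(y)\bigr)-8\sum_iw_i\bigl(1-\ell_i(y)\bigr)&\ge t&&\text{for all vertices }y\text{ of }P,\label{eq:d1}\\
8\alpha\,\lambda(S)-\frac{w\cdot r}{4\alpha^2}&\le t-1&&\text{for all relief structures.}\label{eq:d2}
\end{align}
Run the ellipsoid method on this system. At a query point, check nonnegativity, separate~\eqref{eq:d1} by linear programming, and test~\eqref{eq:d2} on the list from Lemma~\ref{lem:oracle}.

Suppose that for some query we find no violated inequality, and let $\sigma$ be any feasible schedule. Lemma~\ref{lem:oracle} and~\eqref{eq:d2} give
\[
2\lambda(S_\sigma)-w\cdot r^\sigma\le t-1.
\]
By convexity, \eqref{eq:d1} holds for $y=x^\sigma$. Lemma~\ref{lem:sigma} then gives
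\[
t\le\sum_i\lambda_ih_i(x)+\lambda(S_\sigma)-w\cdot r^\sigma .
\]
Hence $\sum_i\lambda_ih_i(\sigma)=\lambda(S_\sigma)\le\sum_i\lambda_ih_i(x)-1$. This is outcome (b).

Otherwise, the polynomially many inequalities that we found are infeasible. By Farkas' lemma, there are a convex combination $x'$ of the vertices found and a distribution over the structures found such that
\[
h_i(x)+h_i(x')\le8\alpha\Pr[i\in S]\ \text{ for critical }i,\qquad
\frac{\E[r_i]}{4\alpha^2}\le8\bigl(1-\ell_i(x')\bigr)\ \text{ for all }i.
\]
We compute them by linear programming. Since $\beta\ge8\alpha$, this is outcome (a).
\end{proof}

\section{Rounding algorithm}\label{sec:rounding}

In this section we prove Lemma~\ref{lem:round}. The terms free and critical always refer to the base $A$ of $x$.

\paragraph{Averaging.}
Apply Lemma~\ref{lem:blocks} to $x'$ as well, so that we have two families of blocks. Call a machine \emph{exposed} if it is critical and tight for both $x$ and $x'$. For any choice of one machine from each block of both families, let $\bar z$ be the average of the two assignments from Lemma~\ref{lem:blocks}(iii). It has the following properties.
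\begin{enumerate}[(Z1)]
\item $\bar z\ge A/4$.
\item $h_i(\bar z)\le1$ for all $i$, and $h_i(\bar z)\le3/4$ if $i$ is free. If $i$ is exposed and not chosen, then $h_i(\bar z)=0$.
\item $\ell_i(\bar z)\le1+\delta$ for all $i$, and $\ell_i(\bar z)\le1-\eta/2+\delta$ if $i$ is not exposed.
\end{enumerate}
The last bound is immediate if $i$ is not tight for $x$ or not tight for $x'$. If $i$ is tight for both but not exposed, then it is free and not critical. Hence $\ell_i(A)\le3/4$ and $\ell_i(\bar z)\le7/8+\delta$.

If a block contains a machine that is not exposed, we choose this machine and ignore the block from now on.

\paragraph{Sampling trees.}
In a relief structure, the heavy paths that end in $S$ define a directed graph on $S$ with in-degree at most one. Its cycles are disjoint, and we delete one path from each of them. In the resulting forest, every machine with children deletes the path to a child with the largest subtree. Along each remaining edge, the size of the original subtree at least halves, so the depth is now at most $\log n$. This is the usual height reduction, see e.g.~\cite{Li}. Every machine keeps paths of weight at least $3/\beta-2\delta\ge2/\beta$. The \emph{tree} of $i\in S$ consists of $i$, its descendants, and all their remaining paths. Each path belongs to at most $1+\log n\le\beta$ trees.

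For each block of $x$ we draw $\Lambda$ trees independently. To draw a tree, pick a machine $i$ of the block with probability proportional to $h_i(x)$, pick a structure from the distribution conditioned on $i\in S$, and take the tree of $i$. For the blocks of $x'$ we do the same with $h_i(x')$. The occurrences of machines in the drawn trees are called \emph{nodes}, and $i(u)$ denotes the machine of node $u$. There are at most $2n^2\Lambda\le2n^3$ nodes. Paths in different drawn trees count as different paths.

\begin{lemma}\label{lem:sample}
With probability at least $1/2$, the drawn trees satisfy the following.
\begin{enumerate}[(i)]
\item Each job lies on at most $\Delta$ paths. At each machine, at most $\Delta$ heavy paths end, and the light paths that end there have total size at most $\Delta$.
\item At each exposed machine, the light paths that end there have total size at most $2\beta^2$, and there are at most $2\beta$ roots.
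\end{enumerate}
\end{lemma}

\begin{proof}
Consider a structure of probability $\mu$ and a machine $i$ in its set $S$. By Lemmas~\ref{lem:blocks}(ii) and~\ref{lem:cut}(a), the expected number of times that we draw this pair is at most
\[
6\Lambda\bigl(h_i(x)+h_i(x')\bigr)\cdot\frac{\mu}{\Pr[i\in S]}\le6\beta\Lambda\mu .
\]
Each path of the structure is therefore drawn at most $6\beta^2\Lambda\mu$ times in expectation.

By (R2) and (R3), each quantity in (i) has expectation at most $6\beta^3\Lambda$, and one tree contributes at most $\beta$ to it. By~\eqref{eq:chernoff}, it is at most $12\beta^3\Lambda+\beta^2\le\Delta$, except with probability $2^{-\beta}$.

For an exposed machine $i$ we have $\E[r_i]\le\beta^2\eta$. Hence the expected size of the drawn light paths that end at $i$ is at most $6\beta^4\Lambda\eta=6$. The expected number of roots at $i$ is at most $6\Lambda\cdot8\eta\le1$. By~\eqref{eq:chernoff}, these quantities are at most $12+\beta^2$ and $2+\beta$, each except with probability $2^{-\beta}$. A union bound over $O(n)$ events completes the proof.
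\end{proof}

We repeat the sampling until (i) and (ii) hold.

\paragraph{Activating nodes.}
Call a node \emph{inner} if its heavy paths have total weight at least $1/\beta$, and \emph{outer} otherwise. The light paths of an outer node have total weight at least $1/\beta$. We will use only the heavy paths of inner nodes and the light paths of outer nodes.

Sort the heavy paths of each inner node by non-increasing weight, cut them into groups of $L$, and discard the incomplete group. We select one path from each group and one of the $\Lambda$ trees of each block. A selected path weighs at least as much as any path in the next group. So for every selection, the selected paths of an inner node have total weight at least
\begin{equation}\label{eq:selected}
\frac{1/\beta-2L\delta}{L}\ge\frac1{2\beta L}.
\end{equation}
A root is \emph{active} if its tree is selected. Any other node is \emph{active} if the path from its parent is selected. Let $\pi_u$ be the probability that $u$ is active when all selections are uniform and independent. Then $\pi_u=1/\Lambda$ for roots and $\pi_u\le1/L$ for other nodes. Each single selection activates at most one node.

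For an outer node $u$ and a machine $i$, let $a(u,i)$ and $b(u,i)$ be the total weight and the total size of the light paths of $u$ that end at $i$. For outer nodes $u$ and $v$, define
\[
g(u,v)=\begin{cases}\min\{a(u,i(v)),\,b(u,i(v))\}&\text{if $i(v)$ is exposed and $i(v)\ne i(u)$,}\\0&\text{otherwise,}\end{cases}
\]
and let $d(u,v)=g(u,v)+g(v,u)$. If both nodes are active, then either $u$ gives up its paths to $i(v)$ or $v$ absorbs them. The number $g(u,v)$ is the cost of the cheaper option.

\begin{lemma}\label{lem:select}
In expected polynomial time we can find a selection in which every active outer node $v$ satisfies $\sum_ud(u,v)\le\beta^{-2}$, where the sum is over the active outer nodes $u$.
\end{lemma}

\begin{proof}
Fix an outer node $v$. Lemma~\ref{lem:sample}(ii) gives $\sum_u\pi_ug(u,v)\le2\beta^2/\Lambda$. The nodes at an exposed machine have total probability at most $2\beta/\Lambda+\Delta/L=(2\beta+1)/\Lambda$. Since $\sum_ia(v,i)\le\ell_{i(v)}(A)\le2$, we get $\sum_u\pi_ug(v,u)\le(4\beta+2)/\Lambda$. Together,
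\begin{equation}\label{eq:degree}
\sum_u\pi_ud(u,v)\le3\beta^2/\Lambda=3\beta^{-4}.
\end{equation}

For each pair of outer nodes with $d(u,v)>\beta^{-3}$, declare it a bad event that both are active. This event has probability at most $\pi_u\pi_v$ and depends on at most two selections. By~\eqref{eq:degree}, the bad events that depend on a given selection have total probability at most $3/\beta$. The local lemma therefore applies with $\xi_B=2\Pr[B]$, because $1-12/\beta\ge1/2$. In its output, no bad event occurs. Moreover, any set $V$ of nodes is entirely active with probability at most $(1-6/\beta)^{-|V|}\prod_{u\in V}\pi_u\le\prod_{u\in V}2\pi_u$.

Let $X_v$ be the sum of $d(u,v)$ over the active outer nodes $u$ with $d(u,v)\le\beta^{-3}$. Using $2^s\le1+s$ for $s\in[0,1]$ and expanding the product, we obtain
\[
\E\bigl[2^{\beta^3X_v}\bigr]\le\prod_u\bigl(1+2\pi_u\beta^3d(u,v)\bigr)\le e^{6/\beta}\le2 .
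\]
Thus $\Pr[X_v>\beta^{-2}]\le2^{1-\beta}$. By a union bound, $X_v\le\beta^{-2}$ holds for all $v$ with probability at least $1/2$, and we repeat until it does. For an active $v$, the sum in the lemma equals $X_v$, since no bad event occurs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Choose in each remaining block the machine of its active root, and form $\bar z$. Set
\[
s_1=\frac1{4\Delta}\qquad\text{and}\qquad s_2=\beta^{-38}.
\]
Push $s_1$ along every selected path of an active inner node. Push $s_2$ along every light path of an active outer node $u$, with one exception. We \emph{skip} the paths of $u$ that end at a machine $i\ne i(u)$ if $i$ is exposed, has an active outer node, and satisfies $a(u,i)\le b(u,i)$. Let $z$ be the result.

By Lemma~\ref{lem:sample}(i), each job loses at most $s_1\Delta=1/4$ on its machine in $A$. So $z$ is a fractional assignment by (Z1). Heavy mass changes only on free machines, where it grows by at most $1/4$. Hence $h_i(z)\le1$ by (Z2). The light paths add at most $s_2\Delta=\beta^{-28}$ to any light load. To show that $z$ is good, we use (Z3) and distinguish four cases for a machine $i$.

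\emph{Case 1: $i$ is not exposed.} Then $\ell_i(z)\le1-\eta/2+\delta+\beta^{-28}\le1-3\delta$.

\emph{Case 2: $i$ is exposed and has no active node.} Then $i$ is not chosen in any block. No pushed heavy path ends at $i$, since by (R2) such a path would lead to an active node at $i$. So $h_i(z)=0$ and $\ell_i(z)\le3/2$.

\emph{Case 3: $i$ is exposed and has an active inner node.} By~\eqref{eq:selected}, this node removes a light load of at least $s_1/(2\beta L)=\beta^{-27}/8$. Hence $\ell_i(z)\le1+\delta+\beta^{-28}-\beta^{-27}/8\le1-3\delta$.

\emph{Case 4: $i$ is exposed and has an active outer node $v$.} Every pushed path that starts at $i$ lowers $\ell_i$ by at least $1/8$ of its weight times the amount pushed, even if it returns to $i$. In the following sums, $u$ ranges over the active outer nodes. The skipped paths of $v$ have total weight at most $\sum_ug(v,u)$. If a node $u$ at another machine pushes to $i$, then $b(u,i)<a(u,i)$, and it adds $s_2b(u,i)=s_2g(u,v)$ to $\ell_i$. By Lemma~\ref{lem:select},
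\[
\ell_i(\bar z)-\ell_i(z)\ge\frac{s_2}8\Bigl(\frac1\beta-\sum_ug(v,u)\Bigr)-s_2\sum_ug(u,v)
\ge s_2\Bigl(\frac1{8\beta}-\frac1{\beta^2}\Bigr)\ge\frac{\beta^{-39}}{16}\ge4\delta .
\]
Hence $\ell_i(z)\le1-3\delta$.
\end{proof}

\section{Final remarks}

We have shown that \santa and separated \makespan have the same approximability, up to a polynomial in the approximation factor and $\log N$. Two questions remain.

The first is whether Theorem~\ref{thm:main} holds for all instances. The main obstacle for our proof is Lemma~\ref{lem:blocks}, which may overload a machine by one light job. The relief paths must be able to remove this overload, and with medium jobs they cannot. Finer slots reduce the overload, but they also reduce the mass of the blocks, and then the blocks no longer offer enough choice to avoid conflicts.

The second is whether the dependence on $N$ can be removed. It enters through the rules, the height reduction and the union bounds. Li~\cite{Li} avoids comparable losses for arborescences, but our trees also contain long chains of displaced heavy jobs.

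\begin{thebibliography}{99}

\bibitem{APV} Y.~Azar, D.~Panigrahi, and O.~Vardi. Approximation barriers for Directed Steiner Tree, Santa Claus, and unrelated machine makespan. arXiv:2612.30711, 2026.

\bibitem{BLMRS} \'E.~Bamas, A.~Lindermayr, N.~Megow, L.~Rohwedder, and J.~Schl\"oter. Santa Claus meets makespan and matroids: Algorithms and reductions. In \emph{SODA}, pages 2829--2860, 2024. arXiv:2307.08453.

\bibitem{BR} \'E.~Bamas and L.~Rohwedder. Better trees for Santa Claus. In \emph{STOC}, 2023.

\bibitem{BS} N.~Bansal and M.~Sviridenko. The Santa Claus problem. In \emph{STOC}, 2006.

\bibitem{BCG} M.~Bateni, M.~Charikar, and V.~Guruswami. MaxMin allocation via degree lower-bounded arborescences. In \emph{STOC}, 2009.

\bibitem{CV} R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random Structures \& Algorithms}, 20(3), 2002.

\bibitem{CCK} D.~Chakrabarty, J.~Chuzhoy, and S.~Khanna. On allocating goods to maximize fairness. In \emph{FOCS}, 2009.

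\bibitem{CKL} D.~Chakrabarty, S.~Khanna, and S.~Li. On $(1,\epsilon)$-restricted assignment makespan minimization. In \emph{SODA}, 2015.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HSS} B.~Haeupler, B.~Saha, and A.~Srinivasan. New constructive aspects of the Lov\'asz Local Lemma. \emph{Journal of the ACM}, 58(6), 2011.

\bibitem{DST} Improving the state-of-the-art for Directed Steiner Tree is not harder than for Santa Claus or Directed Telephone Multicast. arXiv:2612.28993, 2026.

\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming}, 46, 1990.

\bibitem{Li} W.~Li. Constant-factor approximation for generalized max-min degree arborescence in quasi-polynomial time. arXiv:2612.27203, 2026.

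\bibitem{MT} R.~A. Moser and G.~Tardos. A constructive proof of the general Lov\'asz Local Lemma. \emph{Journal of the ACM}, 57(2), 2010.

\bibitem{SV} E.~V. Shchepin and N.~Vakhania. An optimal rounding gives a better approximation for scheduling unrelated machines. \emph{Operations Research Letters}, 33(2), 2005.

\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62, 1993.

\end{thebibliography}

\appendix

\section{The base and the blocks}\label{apx:blocks}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Consider the fractional matching of jobs into slots given by $x$. Call the heavy slot of a tight machine \emph{faint}. A faint slot has mass less than $4\eta\le1/4$. By shifting mass around cycles, we make the support a forest without changing the total mass at any job or slot. Root each tree of the forest at a slot.

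We process the jobs from the leaves upward. A job may \emph{claim} its parent slot, and it will do so only if the edge to this slot has mass greater than $1/2$. So a slot is claimed at most once, and a faint slot is never claimed.

If job $j$ has a child slot that is neither claimed nor faint, match $j$ to this slot. Otherwise, let $K_j$ consist of $j$ and the sets $K_{j'}$ of all jobs $j'$ that claim a child slot of $j$. Call the $|K_j|-1$ slots claimed by the jobs in $K_j\setminus\{j\}$ \emph{internal}. Every edge at a job of $K_j$ leads to an internal slot, to a faint child slot, or to the parent of $j$. The internal slots have total mass at most $|K_j|-1$, so the edges of the other two kinds have total mass at least $1$. Let $f$ be the mass of the edges from $K_j$ to faint child slots. If $f\ge1/2$, declare $K_j$ a \emph{cluster}. Otherwise, the edge from $j$ to its parent has mass greater than $1/2$, and $j$ claims the parent.

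At the end, every claiming job outside the clusters is matched to the slot that it claims. The clusters are disjoint. All jobs outside the clusters are now matched to distinct slots, and none of these slots is faint or internal to a cluster.

View a cluster as a tree whose vertices are its jobs and whose edges are its internal slots. The weight of a job is the mass of its edges to faint child slots, so the total weight is $f\ge1/2$. Choose a job $c$ such that every component of the tree without $c$ has weight at most $f/2$. Treat each of these components, and each faint child slot of $c$, as one piece. Every piece has weight at most $f/2$, so the pieces can be split into two classes of weight at least $f/3\ge1/6$ each. The machines of the faint slots in one class form a block. Each slot has at most one parent, so the blocks are disjoint. This proves (ii).

Match each job of the cluster other than $c$ to the first edge on its way to $c$, and leave $c$ unassigned. Doing this for all clusters completes the base $A$. Property (i) follows from the construction and~\eqref{eq:slots}.

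Now suppose that one machine is chosen in every block. For a chosen machine, consider the path in its cluster from $c$ to the parent of its faint slot. Shift each job on this path to the next edge, and move the last job into the faint slot. The two paths of a cluster share only $c$. Performing the shifts for the first block of every cluster gives a matching of all jobs, and so does performing them for the second blocks. Let $z$ be the average of these two schedules.

Each job placed by $A$ moves in at most one of the two schedules, so $z\ge A/2$. Both schedules occupy the same non-faint slots as $A$, and each chosen faint slot is occupied in exactly one of them. This gives the claims about $h_i(z)$. Finally, the two inequalities in~\eqref{eq:slots} give $\ell_i(z)\le\ell_i(x)+\delta$ and $\ell_i(z)\le\ell_i(A)+\delta$.
\end{proof}

\end{document}
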